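# On the compact phase of collapsed branched polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compact phase of an infinite branched polymer with bond and contact fugacities is studied without approximation on the hypercubic lattice, in every dimension $d\ge2$. The free energy is proved to be analytic in both fugacities on a connected region which contains the whole supercritical percolation line and the cycle-rich low-temperature sector. This rules out the division into a contact-rich and a cycle-rich compact phase which has been proposed from enumerations and Monte Carlo data. At low temperatures, the free energy is also shown to be continuously differentiable with bounded specific heats, uniformly in the ratio of the two fugacities. This includes the limit of lattice trees.

PACS: 05.50.+q, 64.60.Ak, 36.20.Ey

## I. Introduction

A branched polymer in a poor solvent collapses from an extended into a compact state. On a lattice, this $\theta$ transition can be driven by contacts between monomers or by the formation of cycles [1,2]. Whether the two mechanisms lead to the same compact phase has been disputed for more than thirty years.

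To state the problem we need some notation. A lattice animal is a finite connected subgraph of $\mathbb Z^d$. Let $n$ and $b$ count its sites and bonds. Its $k$ *contacts* are the other lattice edges with both ends in the animal, and its $s$ *solvent* edges are those with exactly one end in it. Thus $2dn=2b+2k+s$. Counting animals up to translation, the generating function is

$$
\mathcal Z=\sum_n x^n\mathcal Z_n(y,\tau)=\sum_{\rm animals}x^ny^b\tau^k .\tag{1.1}
$$

The free energy $F=\lim n^{-1}\ln\mathcal Z_n$ exists and is convex in $(\ln y,\ln\tau)$ [2]. The radius of convergence of (1.1) is $x_c=e^{-F}$. On the *percolation line*

$$
y=\frac{p}{(1-p)^2},\qquad \tau=\frac1{1-p},\tag{1.2}
$$

animals are weighted as bond percolation clusters. The threshold $p_c$ gives a point of the $\theta$ line, which for $d=2$ is $y=\tau=2$.

Exact enumerations on the square lattice suggested a further line separating two compact phases [2]. Transfer matrix calculations did not find it [3]. Henkel and Seno [4] obtained a single compact phase from the Bethe lattice and Migdal–Kadanoff approximations. The later simulations of Hsu and Grassberger [5] again favoured two compact phases, with a boundary leaving the $\theta$ line at $y^*\approx3.2$, compared with $y^*\approx4$ from enumeration. Hammond [6], reviewing the Monte Carlo work [7], records the hypothesis that the percolation line itself is the boundary.

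Rigorous information is scarce. On the line (1.2), $F$ is known explicitly for $p>p_c$, because the cluster size distribution decays subexponentially [8], and $F$ is singular at $p_c$ [2,6]. This says nothing about singularities *across* the line. To our knowledge, no result has decided between the proposed phase diagrams.

Our aim is to prove the following two statements, for every $d\ge2$. Here *compact* means that the grand canonical density jumps at $x_c$, as made precise in section II.

**(A)** *There is a $w_0=w_0(d)>0$ such that the animal is compact, and $F(y,\tau)$ is jointly real analytic, on a connected open set containing the line (1.2) for all $p_c<p<1$ and the sector*

$$
y+\tau>w_0^{-2},\qquad \tau/(y+\tau)<w_0 .\tag{1.3}
$$

**(B)** *There are constants $K_0$ and $C$, depending only on $d$, such that for $y+\tau>K_0$ and any ratio $y/\tau$ the animal is compact and $F$ is continuously differentiable. Its gradient in $(\ln y,\ln\tau)$ is locally Lipschitz with constant $C$.*

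In section II we express $x_c$ through a partition function in a box. Statement (A) is proved in section III and statement (B) in section IV. Section V treats trees and strongly embedded animals, and section VI contains our conclusions. A stability estimate is proved in the appendix.

## II. Percolation formulation

Introduce the variables

$$
p=\frac y{y+\tau},\qquad w=(y+\tau)^{-1/2},\qquad \xi=x(y+\tau)^d .\tag{2.1}
$$

The weight of an animal becomes

$$
x^ny^b\tau^k=\xi^np^b(1-p)^kw^s ,\tag{2.2}
$$

and the percolation line is $w=1-p$.

Let $\Lambda$ be a cube of side $R$. Regard all sites outside $\Lambda$ as occupied and as forming a single vertex. Let $W_\Lambda$ be the sum of $\xi^np^b(1-p)^kw^s$ over the connected subgraphs containing this vertex. Here $n$ counts occupied sites of $\Lambda$, and $b,k,s$ count edges with at least one end in $\Lambda$. We claim that, as $R\to\infty$,

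$$
\lim\frac{\ln W_\Lambda}{|\Lambda|}=0\quad(x\le x_c),\qquad
\liminf\frac{\ln W_\Lambda}{|\Lambda|}>0\quad(x>x_c).\tag{2.3}
$$

The empty cube gives $W_\Lambda\ge e^{-O(R^{d-1})}$. Replacing the outside by one fully bonded layer of sites turns distinct configurations into distinct animals, so $W_\Lambda\le e^{O(R^{d-1})}\mathcal Z$. This proves the claim for $x<x_c$. It extends to $x_c$ because $n\le|\Lambda|$.

For $x>x_c$, mark in each animal a site of least and a site of greatest first coordinate. Their difference takes at most $(2n)^d$ values. For some large $n$, the $n$-site animals with one fixed difference therefore have total weight exceeding $1/(xy^2)$. Chain such animals along the first axis, reflecting every second one in that direction, and join consecutive marked sites through one extra site and two bonds. This creates no contacts and gives rods of bounded cross-section whose total weight grows exponentially with their length. A number of order $R^{d-1}$ of non-touching rods can be attached to one face of $\Lambda$. This proves (2.3).

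The pressure $\Psi=\limsup|\Lambda|^{-1}\ln W_\Lambda$ is convex in $\ln x$, and its slope is the density. We call the animal *compact* if the right slope at $x_c$ is positive.

The difficulty is that at $x_c$ the dense state coexists with the pure solvent, so a large hole costs only its surface. We use two reference systems.

1. Near the percolation line, we expand around independent percolation on large blocks. Coarse graining has been used to prove analyticity of the percolation probability [9] and of Ising and FK quantities [10]. We combine it with the contour equations of Pirogov and Sinai [11], which locate the unknown coexistence point.
2. At low temperatures, we expand around connected spanning graphs. Their correlation length is not controlled as $p\to0$, so we use a variance inequality in place of decay of correlations.

Both approaches need the cluster expansion [12], in the following form. Consider a gas of objects supported on finite sets of blocks or edges. They exclude each other when their supports overlap or, for blocks, are adjacent. Suppose that at most $C^m$ objects with support of size $m$ pass through a given point. For each $\eta>0$ there is then a $\kappa$ with the following property. If the weights have modulus at most $e^{-\kappa m}$, every finite-volume partition function equals $\exp\sum_X\varphi(X)$, and

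$$
\sum_{X:\ i\in\operatorname{supp}X}|\varphi(X)|\,e^{\|X\|}\le\eta\qquad\text{for all }i.\tag{2.4}
$$

A cluster $X$ is a multiset of objects in the volume which is connected by the exclusion relation. Its weight $\varphi(X)$ is a fixed coefficient times the product of their weights, and $\|X\|$ is the sum of their sizes.

## III. Expansion around the percolation line

### A. Generalities

Let $\mathbb P$ and $\mathbb E$ refer to bond percolation with a real parameter $p_*$. Divide the lattice into cubic blocks of side $\ell$, indexed by $i\in\mathbb Z^d$. Distances are taken in the maximum norm, and blocks at distance one are adjacent. Two sets of blocks are *separated* if their distance is at least two. We write $B^{(r)}$ for the blocks within distance $r$ of $B$, and also for the sites they contain.

A site is *long* if an open path joins it to a site at distance $\ell$. Let $\mathcal L$ be the set of long sites. Block $i$ is *good* if every block of $i^{(1)}$ contains a long site and all long sites of $i^{(1)}$ are joined by open paths inside $i^{(2)}$. Otherwise it is *bad*.

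For a set $\mathcal C$ of sites, let $T_i(\mathcal C)$ be the product of the following factors:

- $\xi$ for each site of $\mathcal C$ in block $i$;
- $p/p_*$ for each open edge, and $(1-p)/(1-p_*)$ for each closed edge, with both ends in $\mathcal C$ and its lower end in block $i$;
- $w/(1-p_*)$ for each edge from a site of $\mathcal C$ in block $i$ to a site outside $\mathcal C$.

These factors convert percolation weights into the weights (2.2). Define $g_i$ by

$$
\mathbf 1_{\{i\ \rm good\}}\,T_i(\mathcal L)=e^h(1+g_i),\tag{3.1}
$$

where $h$ is a positive multiple of $\ln\xi$ specified below. Both $g_i$ and the goodness of $i$ depend only on the edges inside $i^{(2)}$.

We let $h$ range over the complex unit disc and $(p,w)$ over a complex bidisc $\Omega$. In each of the following two cases there is an $M\ge1$ such that, for any prescribed $\delta>0$, we can arrange

$$
|T_i(\mathcal C)|\le M,\qquad |g_i|\le M,\qquad \mathbb P(i\text{ bad})\le\delta,\qquad\mathbb E|g_i|\le\delta .\tag{3.2}
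$$

**Case 1: any $p_*\in(p_c,1)$.** Let $P_\infty$ be the density of the infinite cluster and put $h=P_\infty\ell^d\ln\xi$. As $\ell\to\infty$, the probability that a site is long tends to $P_\infty$. By the ergodic theorem, the fraction of long sites in a block therefore tends to $P_\infty$ in probability. Also, for $p_*>p_c$, the probability that percolation restricted to a cube of side $5\ell$ has two clusters of diameter at least $\ell$ tends to zero [13]. Thus $\mathbb P(i\text{ bad})\to0$.

Take $\ell$ large. Then take $\Omega$, centred at $(p_*,1-p_*)$, so small that the product of the edge factors in $T_i$ is always close to one. This gives (3.2) with $M=1+2e^{1+1/P_\infty}$.

**Case 2: $p_*=1-w_0$.** Put $\ell=1$, $h=\ln\xi$ and $\Omega=\{|1-p|<w_0,\ |w|<w_0\}$. The contact and solvent factors have modulus at most one. As $w_0\to0$, all edges in $i^{(2)}$ are open with probability tending to one, and on this event $g_i=(p/p_*)^d-1\to0$. Hence (3.2) holds for small $w_0$.

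From now on the two cases are treated together. Let $\Lambda$ be the union of a large cube $D$ of blocks, and call the outermost layer of $D$ the *ring*. Let $\mathcal R$ be the event that all ring blocks are good. On $\mathcal R$, the long sites of the ring belong to one open cluster $\mathcal C$. This cluster extends beyond $\Lambda$, and all its sites are long. Define

$$
Y_D=\mathbb E\Big[\mathbf 1_{\mathcal R}\prod_{i\in D}T_i(\mathcal C)\Big].\tag{3.3}
$$

For positive $x,y,\tau$ we have

$$
e^{-O(R^{d-1})}W_{\Lambda'}\le Y_D\le e^{O(R^{d-1})}W_\Lambda ,\tag{3.4}
$$

where $\Lambda'$ is $\Lambda$ without its three outer layers of blocks. Indeed, $W_\Lambda$ is the expectation of the corresponding product for the set of sites joined to the outside. On $\mathcal R$, this set agrees with $\mathcal C$ at distances greater than $\ell$ from the outside, which gives the upper bound. For the lower bound, restrict to the event that all edges in the 2-neighbourhood of the ring are open.

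### B. Derivation of the contour representation

If $i$ is good, $\mathcal C$ contains either all long sites of $i^{(1)}$ or no site of it. We call $i$ *full* or *empty* accordingly. Then $T_i(\mathcal C)$ equals $T_i(\mathcal L)$ or $1$, respectively. Adjacent good blocks are of the same type.

Let $B$ be a connected component of the bad blocks in $D$. In each component of its complement, the blocks adjacent to $B$ form a connected set [14], which we call a *collar*. Collars are good, so the long sites of each collar are joined inside $B^{(3)}$. The *outer* collar is the one in the unbounded component, which also contains the ring. If any collar is full, then so is the outer one, since $\mathcal C$ reaches the ring.

Suppose that the outer collar is full. Then *a site of $B^{(1)}$ belongs to $\mathcal C$ if and only if it is joined inside $B^{(3)}$ to the long sites of the outer collar.* To see this, take any open path joining them. Each of its pieces outside $B$ begins and ends at long sites of a single collar, and can be replaced by a path inside $B^{(3)}$.

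Let $E$ be the union of those bounded components of the complement of $B$ whose collars are empty. The cluster $\mathcal C$ does not enter $E$, and all neighbours of $B\cup E$ are full. Hence $B\cup E$ is a component of the non-full blocks. Every such component arises in this way, because a non-full neighbour of a full block is bad.

For a prescribed pair $(B,E)$, consider the event that $B$ is bad, its collars are good, and the local rule above yields $E$. Let $\chi(B,E)$ be the indicator of this event times $\prod_{i\in B}T_i$, with $T_i$ also computed by the local rule. This depends only on the edges inside $B^{(3)}$, and

$$
\mathbf 1_{\mathcal R}\prod_{i\in D}T_i(\mathcal C)=\sum_{\{(B,E)\}}\ \prod\chi(B,E)\prod_{i\in D\setminus\bigcup(B\cup E)}e^h(1+g_i).\tag{3.5}
$$

The sum is over families whose sets $B\cup E$ are separated and avoid the ring. The family of non-full components gives the left-hand side. No other family contributes, as one sees by following a path of blocks inwards from the ring. Its blocks are full until it meets some $B\cup E$. That set then has a full collar, so it is a true component, and the path leaves it through a full block.

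Now expand the last product in (3.5) into terms $\prod_{i\in A}g_i$. Split $(A\cup\bigcup B)^{(3)}$ into connected components $\Gamma$. The expectation factorizes over them. For each $\Gamma$, let $I$ be the part outside $\Gamma$ of the sets $E$ with $B\subset\Gamma$.

A pair $\gamma=(\Gamma,I)$, with $\Gamma$ finite and connected and $I$ a union of bounded components of its complement, is called a *contour*. Its support is $\Gamma$, and we put $V(\gamma)=\Gamma\cup I$. If two supports are separated, each lies in one component of the complement of the other, and at most one of these two components is bounded. Consequently, *either the two sets $V$ are separated, or the set $V$ of one contour lies in the set $I$ of the other.* The constraints on $A$ and on the pairs $(B,E)$ forbid exactly the second possibility. Collecting the terms which give the same contours, we find

$$
Y_D=e^{h|D|}\sum_{\{\gamma\}:\ V(\gamma)\ \rm separated}\ \prod_\gamma\rho_D(\gamma)\,e^{-h|I|}.\tag{3.6}
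$$

Here $\rho_D(\gamma)$ is the sum of $e^{-h|\Gamma\cap\bigcup(B\cup E)|}\,\mathbb E[\prod\chi\prod g_i]$ over the choices producing $\gamma$. It is holomorphic in $(h,p,w)$ and real for real arguments. It vanishes unless $\Gamma\subset D^{(3)}$ and $I\subset D$. For $\Gamma\subset D$ it equals a translation-invariant weight $\rho(\gamma)$.

A term of $\rho_D(\gamma)$ is fixed by saying which blocks of $\Gamma$ lie in $A$, in a set $B$, in a set $E$, or in none of these. The set $A\cup\bigcup B$ has at least $|\Gamma|/7^d$ blocks. At least $|\Gamma|/35^d$ of them lie in one residue class modulo 5, and these have disjoint 2-neighbourhoods. Independence and (3.2) give

$$
|\rho_D(\gamma)|,\ |\rho(\gamma)|\le\epsilon^{|\Gamma|},\qquad \epsilon=4eM\,\delta^{1/35^d}.\tag{3.7}
$$

Thus $\epsilon$ can be made as small as we wish.

### C. Analysis of the self-consistency equations

Consider an auxiliary gas of contours in which only the supports must be separated. Give it translation-invariant weights $K$, with norm $\|K\|=\sup|K(\gamma)|e^{\kappa|\Gamma|}<1$. Here $\kappa$ is chosen so that (2.4) holds with $\eta=1/10$.

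Let $\Xi_K(I)$ be the partition function of the contours whose supports are separated from the complement of $I$. For $\gamma=(\Gamma,I)$, the cluster expansion gives

$$
\ln\Xi_K(I)=f(K)|I|+\Delta_K(I),\qquad f(K)=\sum_{X:\ 0\in\operatorname{supp}X}\frac{\varphi(X)}{|\operatorname{supp}X|}.\tag{3.8}
$$

Both $f$ and $\Delta_K$ are holomorphic in $K$, and $|f|\le1/10$. Only clusters meeting a block of $I$ adjacent to $\Gamma$ contribute to $\Delta_K$, so $|\Delta_K(I)|\le3^d|\Gamma|$.

For a real parameter $0\le a\le1/10$ we solve the equations

$$
K(\gamma)=\rho(\gamma)\,e^{-a|I|-\Delta_K(I)},\qquad h=a-f(K).\tag{3.9}
$$

Since $|I|\le|\Gamma|^d$, we can fix $\epsilon$ so small that the right-hand side of the first equation and its $a$-derivative have norm at most $1/4$ on the unit ball. By Cauchy's estimate, this map contracts the ball $\|K\|\le1/4$ by a factor $1/3$. Its fixed point is holomorphic in $(h,p,w)$. The resulting value of $f$ changes by at most $a$ when the parameter is raised from $0$ to $a$.

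Next, $h\mapsto a-f$ maps the disc $|h|\le1/5$ into itself, and by Cauchy's estimate it contracts by a factor $1/8$. Hence (3.9) has a solution $h_a(p,w)$ which is holomorphic on $\Omega$, is real for real arguments, and satisfies

$$
|h_a|\le1/5,\qquad |h_a-h_0|\le3a .\tag{3.10}
$$

Set $h=h_a$ and $K_D(\gamma)=\rho_D(\gamma)e^{-a|I|-\Delta_K(I)}$. By (3.8) and (3.9),

$$
\rho_D(\gamma)e^{-h|I|}=K_D(\gamma)\,\Xi_K(I).
$$

Inserting this into (3.6) fills each $I$ with an arbitrary configuration of the auxiliary gas. By the alternative stated before (3.6), every family with separated supports is obtained exactly once. The sum in (3.6) is therefore the auxiliary partition function with weights $K_D$. These equal $K$ inside $D$, so (2.4) gives

$$
\ln Y_D=(h_a+f)|D|+O(R^{d-1})=a|D|+O(R^{d-1}).\tag{3.11}
$$

Now let $(p,w)\in\Omega$ correspond to positive $y,\tau$, and let $h_c$ correspond to $x_c$. Combining (3.11) with (3.4) and (2.3) gives $h_0\le h_c$, and $h_a>h_c$ for every $a>0$. By (3.10), $h_c=h_0$. Thus $\ln\xi_c$ is holomorphic on $\Omega$, and

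$$
F=d\ln(y+\tau)-\ln\xi_c(p,w)\tag{3.12}
$$

is analytic. Moreover, $\ell^d\Psi\ge a\ge(h_a-h_c)/3$ at $h=h_a$. Letting $a\to0$ shows that the animal is compact.

### D. Summary

Case 1 covers a neighbourhood of each point of the supercritical percolation line, and Case 2 covers the sector (1.3). The line enters the sector when $1-p<w_0$, so the union is connected. This proves (A). The range $p>p_c$ is optimal, since $F$ is singular at $p_c$.

On the cycle-rich side $y\ge\tau(\tau-1)$ of the percolation line we have $1-p\le w$. All singularities on this side therefore lie in the bounded region $y+\tau\le w_0^{-2}$. *A transition line starting there can neither reach infinity on that side nor meet the supercritical percolation line.*

The diagrams of [2,5] have $y^*>2$. They place the percolation line just above $p_c$ in the contact-rich phase, and the region of large $y$ at fixed $\tau$ in the cycle-rich phase. By (A), these are joined by a path along which $F$ is analytic. The hypothesis that the percolation line is a phase boundary is excluded as well.

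## IV. Expansion around connected spanning graphs

We turn to (B). For $1-p<3w_0/4$ and $w<w_0/2$, it follows from (3.10), (3.12) and Cauchy's estimates. It remains to treat $0<p<1-w_0/2$ with $w$ small. In this section, constants $C$ depend only on $d$. In particular they are uniform as $p\to0$.

Put $z=\xi p$. The weight in $W_\Lambda$ is then $z^np^c(1-p)^kw^s$, where $c=b-n$ is the number of independent cycles.

A *cavity* is a finite, non-empty, connected set $H$ of sites with connected complement, now in the nearest-neighbour sense. Let $\partial H$ be its set of boundary edges, and call their ends in $H$ the *rim*. The components of the vacant sites in $W_\Lambda$ are cavities with disjoint boundaries. As recalled in the appendix, $\partial H$ is connected by steps of bounded length. Hence at most $C^m$ cavities with $|\partial H|=m$ have a given boundary edge, and (2.4) applies with the sets $\partial H$ as supports. We also have $|H|\le|\partial H|^2$.

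Choose an edge $e_H\in\partial H$, consistently under translations. We say that $H$ is *pendant* in a connected spanning graph $\omega$ if all other edges of $\partial H$ are absent from $\omega$. Then $e_H$ is a bridge and $H$ is the part which it cuts off. Pendant cavities are therefore nested or disjoint.

Let $U(H)$ be the sum of $z^np^c(1-p)^kw^s$ over the animals in $H$ which contain its rim. Here $c=b-n+1$, and only edges inside $H$ are counted. Define

$$
\zeta(H)=\frac{w^{|\partial H|}}{(1-p)^{|\partial H|-1}\,U(H)}.\tag{4.1}
$$

The weight $w^{|\partial H|}$ of a vacant cavity is thus $\zeta(H)$ times the total weight of filling it with such an animal, attached through $e_H$. Repeating this for the smaller cavities in each filling gives

$$
W_\Lambda=z^{|\Lambda|}\sum_{\omega}p^{c(\omega)}(1-p)^{k(\omega)}e^{\Phi(\omega)},\qquad e^{\Phi(\omega)}=\sum_{\{H\}}\prod\zeta(H).\tag{4.2}
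$$

The first sum is over connected spanning graphs. The second is over families of pendant cavities with disjoint boundaries. Each term occurs once, since emptying the maximal cavities recovers the original configuration. The same formula holds for $U(H)$, using spanning graphs of $H$ and cavities whose boundary edges lie inside $H$.

We must first show that the weights $\zeta$ are small. Following Zahradník [15], replace them in (4.2) by $\hat\zeta(H)=\min(\zeta(H),e^{-\kappa|\partial H|})$, and mark the resulting quantities with a hat. Then

$$
\hat\Phi(\omega)=\sum_X\varphi(X)\,\mathbf 1\{\text{all cavities of }X\text{ are pendant in }\omega\}.\tag{4.3}
$$

Each term depends only on the edges in $\operatorname{supp}X$.

By (4.1), $\ln\hat\zeta(H)$ is Lipschitz in $\ln x$ with constant $|H|$. Fix $\eta\le1/16$ small enough in (2.4). Then $|\Lambda|^{-1}\ln\hat W_\Lambda$ has slope between $1/2$ and $3/2$ in $\ln x$, and its upper limit $\hat\Psi$ has a unique zero $\hat x$. In the appendix we prove that

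$$
\ln\hat U(H)\ge\hat\Psi\,|H|-C|\partial H| .\tag{4.4}
$$

Let $x\ge\hat x$, and suppose that $\zeta=\hat\zeta$ for all cavities smaller than $H$. Then $U(H)=\hat U(H)$, and (4.4) gives $\zeta(H)\le(2e^Cw/w_0)^{|\partial H|}$. For small $w$ this is at most $e^{-\kappa|\partial H|}$. By induction, no weight is truncated. Comparing with (2.3), we obtain $\hat x=x_c$ and

$$
\Phi=\hat\Phi,\qquad \frac{\partial\ln W_\Lambda}{\partial\ln x}\ge\frac{|\Lambda|}2\qquad(x\ge x_c).\tag{4.5}
$$

In particular, the animal is compact.

We next bound the fluctuations for $x\ge x_c$. Describe $\omega$ by its set $J$ of absent edges, and let $\mu(J)$ be the probability measure defined by (4.2). Write $J+e$ for $J$ with a new edge $e$ added. Set $\mu=0$ if an edge is repeated or the graph is disconnected, and put $D_eg(J)=g(J+e)-g(J)$. We claim that every function $g$ satisfies

$$
\operatorname{Var}_\mu g\le2\mathcal E(g),\qquad \mathcal E(g)=\sum_{J,e}\mu(J+e)\,\big(D_eg(J)\big)^2 .\tag{4.6}
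$$

We use the Bochner method of [16]. The positivity needed below is the one behind the log-concavity of matroid polynomials [17]. For a Bochner treatment of unperturbed matroid measures, see [18].

Consider the irreducible reversible dynamics

$$
Lg(J)=\sum_e\frac{\mu(J+e)}{\mu(J)}D_eg(J)-\sum_{e\in J}D_eg(J-e),
$$

whose Dirichlet form is $\mathcal E$. Reversibility gives $\langle(Lg)^2\rangle=-\sum_{J,e}\mu(J+e)\,D_eg\,D_e(Lg)$. Insert the definition of $L$, and shift $J\to J+e'$ in the terms where an edge $e'\neq e$ is removed from $J$. The result is

$$
\begin{aligned}
\langle(Lg)^2\rangle&=\mathcal E(g)+Q+\sum_{J,e,e'}\Big[\frac{\mu(J+e)\mu(J+e')}{\mu(J)}-\mu(J+e+e')\Big]D_eg\,D_{e'}g,\\
Q&=\sum_{J,e,e'}\mu(J+e+e')\,(D_eD_{e'}g)^2 .
\end{aligned}\tag{4.7}
$$

For fixed $J$, only bonds of $\omega$ which are not bridges contribute. For two such bonds, $\mu(J+e+e')=0$ exactly when they lie on the same cycles of $\omega$. This is an equivalence relation. Each class contributes $\mu(J)^{-1}(\sum_e\mu(J+e)D_eg)^2\ge0$ to the sum in the first line of (4.7).

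For all other pairs the bracket equals $\mu(J+e+e')(e^{-D_eD_{e'}\Phi}-1)$. By (4.3) and (2.4), the last factor is bounded in modulus by

$$
\delta_{ee'}=4\sum_{X:\ e,e'\in\operatorname{supp}X}|\varphi(X)|,\qquad\text{with}\quad\sum_{e'}\delta_{ee'}\le4\eta\le\tfrac14 .
$$

Since $D_eg(J)=D_eg(J+e')-D_eD_{e'}g(J)$, these pairs contribute in modulus at most

$$
\sum_{J,e,e'}\delta_{ee'}\,\mu(J+e+e')\,\big(D_eg(J)\big)^2\le\tfrac12\mathcal E(g)+\tfrac12Q .
$$

Hence $\langle(Lg)^2\rangle\ge\mathcal E(g)/2$. Applied to eigenfunctions, this shows that the spectral gap is at least $1/2$, which is (4.6). No lower bound on $p$ was used.

Now differentiate along any unit direction in $(\ln x,\ln y,\ln\tau)$. The logarithms of $z,p,1-p,w$ have bounded first and second derivatives. By (4.1), those of $\ln\zeta(H)$ are bounded by $C|H|$ and $C|H|^2$. Therefore $|\varphi'(X)|+|\varphi''(X)|\le C\|X\|^4|\varphi(X)|$.

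Write (4.2) as $W_\Lambda=\sum_\omega e^{G(\omega)}$. By (2.4), $|G''|\le C|\Lambda|$, and changing one edge changes $G'$ by at most $C$. Using (4.6),

$$
(\ln W_\Lambda)''=\langle G''\rangle+\operatorname{Var}_\mu G'\le C|\Lambda|\qquad(x\ge x_c).\tag{4.8}
$$

Finally we transfer this bound to $F$. Let $u=(\ln y,\ln\tau)$ and let $m$ be a subgradient of $F$ at $u$. It is bounded because $b,k\le dn$. For a small vector $v$, consider the segment on which the fugacities $(\ln y,\ln\tau)$ equal $u+\sigma v$ and

$$
\ln x=-F(u)-\sigma\,m\cdot v,\qquad -1\le\sigma\le1 .
$$

By convexity it lies in the region $x\ge x_c$. Let $\psi(\sigma)=|\Lambda|^{-1}\ln W_\Lambda$ along it. By (2.3) and (4.5), as $R\to\infty$,

$$
\psi(0)\to0,\qquad \psi(\pm1)\ge\tfrac12\big[F(u\pm v)-F(u)\mp m\cdot v\big]-o(1).
$$

On the other hand, (4.8) gives $\psi(1)+\psi(-1)-2\psi(0)\le C|v|^2$. Hence

$$
0\le F(u+v)+F(u-v)-2F(u)\le2C|v|^2 .\tag{4.9}
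$$

Both $F$ and $C|u|^2-F$ are thus locally convex. It follows that $F$ is differentiable and that its gradient is locally Lipschitz with constant $2C$. This proves (B).

## V. Trees and strongly embedded animals

Since our estimates are uniform, they extend to the two edges of the phase diagram. Let $F_{\rm tree}(\tau)$ be the free energy of lattice trees with contact fugacity $\tau$. Every animal arises from one of its spanning trees by turning contacts into bonds, so

$$
F_{\rm tree}(\tau)\le F(y,\tau)-\ln y\le F_{\rm tree}(\tau+y).\tag{5.1}
$$

Letting $y\to0$ in (B) shows that $F_{\rm tree}$ is continuously differentiable, with bounded specific heat, for $\tau>K_0$.

Similarly, $F(y,0)\le F(y,\tau)\le F(y+\tau,0)$. Hence (3.12) remains valid at $\tau=0$. The free energy of the strongly embedded model of Derrida and Herrmann [1] is therefore analytic for $y>w_0^{-2}$, and it is the analytic continuation of the free energy just above the percolation point.

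## VI. Conclusions

We have studied the compact phase of interacting lattice animals directly on $\mathbb Z^d$, for all $d\ge2$. The free energy is analytic across the whole supercritical percolation line, and it continues analytically from there to the fully bonded ground state. The regions assigned to different compact phases in [2,5] thus belong to one phase, as the approximate calculations of Henkel and Seno [4] indicated. At low temperatures, the densities of bonds and contacts vary continuously over the entire crossover from trees to cycle-rich animals. Neither a first-order transition nor a divergent specific heat occurs there.

We have not proved analyticity everywhere in the compact region. Outside the domain of (A), our results allow singularities at intermediate temperatures, such as a short line ending in a critical point. They also allow low-temperature singularities with bounded specific heat. The constants $w_0$ and $K_0$ have not been estimated numerically, and the universality classes along the $\theta$ line are beyond these methods.

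## Appendix

Here we prove the stability estimate (4.4). We first need a geometric fact, obtained by the parity argument of [14].

Let $N(H)$ consist of the sites and edges of $H$ which lie on a plaquette meeting the complement of $H$. It contains the rim and has at most $C|\partial H|$ edges. *This graph is connected.* Indeed, take the edges of $\partial H$ attached to one component of $N(H)$. Every plaquette contains an even number of them, and hence so does every cycle. If there were a second component, we could choose a boundary edge attached to each and join the two edges by one path inside $H$ and one outside. The resulting cycle would contain exactly one of the selected edges, a contradiction. In particular, $\partial H$ is connected by steps of bounded length.

Let $\omega$ be distributed according to $\hat W_\Lambda$, and let $S$ denote Shannon entropy. Assign $\ln(1-p)$ to each absent edge, and share each term of (4.3) equally among the edges of its support. Call the total assigned to an edge $\varepsilon_e(\omega)$. Then $|\varepsilon_e|\le C$, and

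$$
\ln\hat W_\Lambda=|\Lambda|\ln z+S(\omega)+\Big\langle c(\omega)\ln p+\sum_e\varepsilon_e\Big\rangle .\tag{A.1}
$$

Let $H'\subset\Lambda$ be a translate of $H$, and let $E'$ be the set of edges with lower end in $H'$. Each component of the restriction $\omega|_{H'}$ meets the rim. We can therefore make it connected by adding edges of $N(H')$ in a fixed order, using only edges which join different components. Call the result $\omega'$. It has three properties.

1. No cycle has been created, so $c(\omega')=c(\omega|_{H'})$.
2. The restriction $\omega|_{E'}$ is determined by $\omega'$ and by the states of $C|\partial H|$ fixed edges. Hence $S(\omega')\ge S(\omega|_{E'})-C|\partial H|$.
3. The quantity $k(\omega')\ln(1-p)+\hat\Phi(\omega')$, computed in $H'$, differs from $\sum_{e\in E'}\varepsilon_e(\omega)$ by at most $C|\partial H|$. This follows from (2.4), since only edges and clusters within a bounded distance of $\partial H'$ contribute differently.

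The Gibbs variational inequality, applied to the law of $\omega'$, now gives

$$
\ln\hat U(H)+C|\partial H|\ge|H|\ln z+S(\omega|_{E'})+\Big\langle c(\omega|_{H'})\ln p+\sum_{e\in E'}\varepsilon_e\Big\rangle .\tag{A.2}
$$

Sum this over the $|\Lambda|-O(R^{d-1})$ translates $H'$. All but $O(R^{d-1})$ edges lie in exactly $|H|$ of the sets $E'$. Shearer's inequality [19] states that if subsets cover each variable at least $r$ times, their entropies sum to at least $r$ times the joint entropy. Thus

$$
\sum_{H'}S(\omega|_{E'})\ge|H|\,S(\omega)-O(R^{d-1}).
$$

For the cycle term, add the sites one at a time in lexicographic order. The number of cycles closed on adding a site is non-negative, and it cannot decrease when more of the earlier sites are present. Each site lies in at most $|H|$ translates, so

$$
\sum_{H'}c(\omega|_{H'})\le|H|\,c(\omega).
$$

Since $\ln p<0$, comparison with (A.1) yields

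$$
|\Lambda|\big(\ln\hat U(H)+C|\partial H|\big)\ge|H|\ln\hat W_\Lambda-O(R^{d-1}).
$$

Only the last term has a constant depending on $H$ and the fugacities. Dividing by $|\Lambda|$ and taking the upper limit as $R\to\infty$ proves (4.4).
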